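\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MC}{\mathcal{P}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\begin{abstract}
The integral Fukaya algebra of a closed relatively-spin Lagrangian $L$ in a closed symplectic manifold gives a Floer theory over every field, governed by an infinite system of Maurer--Cartan equations. We show that, after inverting one integer $N$, this system is equivalent to a finite Diophantine problem. Finitely many smooth schemes over $\Z[1/N]$ decide, for every field in which $N\neq0$, whether $L$ is unobstructed and which Floer modules it has. It follows that unobstructedness can be tested at a finite energy, and that Lagrangian Floer theory satisfies a Lefschetz principle: in all but finitely many characteristics it is the same over an algebraically closed field as over $\C$. In particular, a Lagrangian which is unobstructed modulo infinitely many primes is unobstructed over a ring of $S$-integers in a number field. The number field cannot be avoided. Answering a question of Rabah, we construct a Lagrangian which is unobstructed over every finite field but not over $\Z$, nor even over $\R$.
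\end{abstract}

\title{A Lefschetz Principle for Lagrangian Floer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic manifold of positive dimension and let $L\subset X$ be a closed, connected, relatively-spin Lagrangian. The Floer homology of $L$ is defined only after a bounding cochain has been chosen. Both the existence of such a cochain and the resulting homology depend on the field of coefficients, so each field gives its own lower bound for the number of points in which $L$ meets a transverse Hamiltonian image. In this paper we determine how these theories are related as the field varies.

Fukaya, Oh, Ohta and Ono constructed the filtered $A_\infty$-algebra of $L$ over $\Q$ in \cite{FOOO09}, and over $\Z$ for spherically positive $X$ in \cite{FOOO13}. Rabah \cite{Rab24} removed the positivity assumption, and in \cite{Rab26} he used the integral algebra to prove intersection bounds over $\Z$ and over $\F_p$. He showed that a Lagrangian which is unobstructed over $\Z$ is unobstructed over every $\F_p$, and that the converse holds for monotone Lagrangians. He expected the converse to fail in general, and left open whether there is a geometric counterexample \cite[Remark 6.16]{Rab26}.

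In the monotone case only finitely many classes of disks contribute, and the dependence on the field is a matter of polynomial equations, as for the wide varieties of Biran and Cornea \cite{BC12}. In general there are three difficulties. A bounding cochain has infinitely many unknown coefficients, subject to infinitely many equations. Its exponents are unknown as well. Finally, the Novikov field over $\overline{\F}_p$ is not algebraically closed (cf.\ \cite{AI21}), so the Nullstellensatz does not produce bounding cochains.

Our main result is that the problem is nevertheless finite. For a field $\Bbbk$, let $\HH(L;\Bbbk)$ be the set of isomorphism types of the modules $HF((L,b);\Lambda_0^\Bbbk)$, as $b$ runs over all bounding cochains. A type records the ranks and the torsion exponents, and $\HH(L;\Bbbk)$ is empty exactly when $L$ is obstructed over $\Bbbk$. We find (cf.\ Theorem \ref{MainThm}) an integer $N\geq1$, smooth affine schemes $Z_1,\dots,Z_t$ over $\Z[1/N]$, and sets of types $\HH_1,\dots,\HH_t$, such that
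\[
\HH(L;\Bbbk)=\bigcup_{\alpha:\ Z_\alpha(\Bbbk)\neq\emptyset}\HH_\alpha
\]
for every field $\Bbbk$ in which $N\neq0$. We also find an energy $E$ such that, over all of these fields, $L$ is unobstructed as soon as the Maurer--Cartan equation can be solved modulo $T^E$. No assumption is made on $X$, on the Maslov class, or on the rationality of $\omega$.

As a consequence (cf.\ Corollary \ref{Lefschetz}), for all $p\nmid N$ we have
\[
\HH(L;\F_p)\subseteq\HH(L;\overline{\F}_p)=\HH(L;\C),
\]
and the inclusion is an equality for a set of primes of positive density. So only finitely many primes can give a better intersection bound than $\C$, and every bound obtained over $\C$ is already obtained over a prime field. We also obtain a converse to reduction modulo $p$ (cf.\ Corollary \ref{Converse}): $L$ is unobstructed over $\F_p$ for infinitely many $p$ if and only if it is unobstructed over $\OO_K[1/N']$ for some number field $K$ and some $N'\geq1$.

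The literal converse is false. For each $d\geq1$ we construct (cf.\ Theorem \ref{ExampleThm}) a Lagrangian $L_d$ such that
\[
L_d\text{ is unobstructed over }\Bbbk\iff -1\text{ is a sum of }d\text{ squares in }\Bbbk .
\]
Thus $L_2$ is unobstructed over every finite field and obstructed over $\Z$, $\Q$ and $\R$. This answers Rabah's question.

The proof has two steps. We first place the whole Fukaya algebra over a Noetherian ring $\Z[[q_1,\dots,q_m]]$, in such a way that the $q_i$ have rationally independent energies. Replacing $\omega$ by nearby rational taming forms for this purpose is a familiar device. We then resolve singularities and read off the leading terms of a solution on the exceptional divisor. This step is modeled on Denef's geometric proof of the Ax--Kochen--Ershov theorem \cite{Den16}. Transfer theorems for analytic equations go back to van den Dries \cite{vdD92}, and the statement about finite energy is an analogue of Greenberg's approximation theorem \cite{Gre66}. Yuan \cite{Yua24} has studied unobstructedness by non-archimedean methods, with the field fixed and the Lagrangian varying.

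\begin{remark}
We do not settle the other natural problem raised by \cite{Rab26}, namely whether its integral intersection bound holds without assuming unobstructedness. Theorem \ref{MainThm} gives no information at the primes dividing $N$, and its constants $N$ and $E$ are not effective. Throughout, Floer theory over $\C$ means Rabah's algebra with extended scalars, and we do not compare it with the rational algebra of \cite{FOOO09}. See however Remark \ref{RationalRemark}.
\end{remark}

\subsection{Organization}
In \textbf{Section 2} we recall the Fukaya algebra and rewrite it in terms of finitely many power series with integer coefficients. In \textbf{Section 3} we prove a finiteness theorem for the Novikov solutions of an arbitrary such system. In \textbf{Section 4} we deduce the main theorem. \textbf{Section 5} contains the Lefschetz principle, its consequences for Lagrangian intersections, and the examples.

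\section{Preliminary Constructions}

For a commutative ring $R$ we set
\[
\Lambda_0^R:=\Big\{\sum_i a_iT^{\tau_i}:a_i\in R,\ 0\leq\tau_1<\tau_2<\cdots,\ \tau_i\to\infty\Big\}.
\]
Let $v:\Lambda_0^R\to[0,\infty]$ be the least exponent with non-zero coefficient, and put $\Lambda_+^R:=\{v>0\}$. The ring $\Lambda_0^R$ is complete and separated for the ideals $T^\tau\Lambda_0^R$. If $R=\Bbbk$ is a field, it is a valuation ring with maximal ideal $\Lambda_+^\Bbbk$ and residue field $\Bbbk$.

\subsection{The Fukaya Algebra}
Fix a compatible almost complex structure $J$ on $X$ and a Morse--Smale pair on $L$, and let $\bar C$ be the Morse cochain complex over $\Z$. Let $\mathfrak G\subset\R_{\geq0}\times2\Z$ be the monoid generated by the areas and Maslov indices $\beta=(\omega(\beta),\mu(\beta))$ of stable $J$-holomorphic disks with boundary on $L$. By Gromov compactness it has finitely many elements below any given area.

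By \cite[Theorem 1.2]{Rab24} there are $\Z$-linear maps $\m_{k,\beta}:\bar C^{\otimes k}\to\bar C$ of degree $2-k-\mu(\beta)$, for $k\geq0$ and $\beta\in\mathfrak G$, with $\m_{0,0}=0$, such that the operations
\[
\m_k:=\sum_{\beta\in\mathfrak G}T^{\omega(\beta)}\m_{k,\beta}
\]
satisfy the curved $A_\infty$-relations. We fix one such algebra. Rabah also uses a variable $e$ of degree two. Its exponent is determined by degrees, so we set $e=1$ and keep only the $\Z/2$-grading. Extension of scalars gives an algebra over $\Lambda_0^R$ for every $R$. For $R=\F_p$ this is the algebra of \cite[Theorem 6.11]{Rab26}.

\begin{defn}[Unobstructed over $R$]
For $b\in\bar C^{\mathrm{odd}}\otimes\Lambda_+^R$ set $\MC(b):=\sum_{k\geq0}\m_k(b,\dots,b)$. We call $b$ a bounding cochain if $\MC(b)=0$, and we say that $L$ is unobstructed over $R$ if one exists.
\end{defn}

This is the notion used in \cite[Definitions 5.3 and 6.12]{Rab26}. For any $b$ let
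\[
\m_1^b(c):=\sum_{i,j\geq0}\m_{i+j+1}(b^{\otimes i},c,b^{\otimes j}).
\]
If $b$ is a bounding cochain then $\m_1^b$ is a differential, with homology $HF((L,b);\Lambda_0^R)$. Over a field $\Bbbk$, the even and odd parts of this homology each have the form
\[
(\Lambda_0^\Bbbk)^{r}\oplus\bigoplus_j\Lambda_0^\Bbbk/T^{\tau_j}\Lambda_0^\Bbbk,\qquad \tau_j>0 .
\]

\begin{defn}[Floer Type]
The Floer type of $b$ consists of the rank $r$ and the multiset of torsion exponents $\tau_j$, in each parity. We write $\HH(L;\Bbbk)$ for the set of Floer types of all bounding cochains over $\Bbbk$.
\end{defn}

\begin{lemma}\label{MinorsLemma}
The Floer type of a bounding cochain $b$ over $\Bbbk$ is a function, independent of $\Bbbk$, of the valuations of the minors of the two matrices of $\m_1^b$, from even to odd and from odd to even.
\end{lemma}

\begin{proof}
Over the valuation ring $\Lambda_0^\Bbbk$, a matrix is equivalent to a diagonal one with entries $T^{\tau_1},\dots,T^{\tau_\rho},0,\dots,0$, where $\tau_1\leq\dots\leq\tau_\rho$. The sum $\tau_1+\dots+\tau_j$ is the least valuation of a $j\times j$ minor. In each parity the kernel of the outgoing differential is a direct summand. Hence the torsion exponents are the positive $\tau_j$ of the incoming differential, and the rank is that of the chain group minus those of the two differentials.
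\end{proof}

\subsection{Energies of Disks}

\begin{lemma}\label{EnergyLemma}
There are positive real numbers $\lambda_1,\dots,\lambda_m$, linearly independent over $\Q$, such that $\omega(\beta)\in\N\lambda_1+\dots+\N\lambda_m$ for all $\beta\in\mathfrak G$.
\end{lemma}

\begin{proof}
Let $\Gamma:=\omega(H_2(X,L;\Z))\subset\R$. This is a free abelian group of some rank $m\geq1$. Composition with $\omega$ embeds $\Gamma^\vee:=\operatorname{Hom}(\Gamma,\R)$ in $H^2(X,L;\R)$, and sends the inclusion $\ell_\omega:\Gamma\to\R$ to $[\omega]$.

Represent a basis of $\Gamma^\vee$ by closed $2$-forms $\eta_1,\dots,\eta_m$ whose restrictions to $L$ vanish. Since $X$ is compact, $\omega+\sum t_i\eta_i$ tames $J$ for all small $t$, and so has non-negative integral over every stable $J$-holomorphic disk. Hence all $\ell$ in some neighborhood $U\subset\Gamma^\vee$ of $\ell_\omega$ satisfy $\ell(\omega(\beta))\geq0$ for every $\beta\in\mathfrak G$.

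Choose a basis of $\Gamma^\vee$ in $U$ whose open positive cone contains $\ell_\omega$. Perturb it to a basis of $\Q$-valued functionals, and then multiply by a positive integer. This gives $\Z$-valued functionals $\ell_1,\dots,\ell_m$ with $\ell_\omega=\sum\lambda_i\ell_i$ and $\lambda_i>0$. Thus $\omega(\beta)=\sum_i\ell_i(\omega(\beta))\lambda_i$, with coefficients in $\N$. The $\Q$-span of the $m$ numbers $\lambda_i$ contains $\Gamma$, which has rank $m$, so they are independent.
\end{proof}

\subsection{Novikov Points}
Let $\theta_1,\dots,\theta_s$ be a basis of $\bar C^{\mathrm{odd}}$, and set
\[
A:=\Z[[q_1,\dots,q_m,x_1,\dots,x_s]],\qquad \mathfrak a:=(q_1,\dots,q_m,x_1,\dots,x_s).
\]

\begin{defn}[Novikov Point]
A Novikov point over $R$ is a ring morphism $\gamma:A\to\Lambda_0^R$ with $\gamma(q_i)=T^{\lambda_i}$ and $\gamma(x_j)\in\Lambda_+^R$.
\end{defn}

Such a morphism sends $\mathfrak a^n$ into $T^{n\delta}\Lambda_0^R$ for some $\delta>0$, so it is given by substitution. Novikov points therefore correspond bijectively to cochains $b_\gamma:=\sum_j\gamma(x_j)\theta_j\in\bar C^{\mathrm{odd}}\otimes\Lambda_+^R$.

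In the formulas for $\MC(b)$ and $\m_1^b$, replace $b$ by $\sum x_j\theta_j$. Replace $T^{\omega(\beta)}$ by $q_1^{n_1}\cdots q_m^{n_m}$, where $\omega(\beta)=\sum n_i\lambda_i$ as in Lemma \ref{EnergyLemma}. Each monomial in $q$ and $x$ receives finitely many contributions. We obtain elements $P_1,P_2,\ldots\in A$, one for each basis vector of $\bar C^{\mathrm{even}}$, and two matrices $D^{\mathrm{even}},D^{\mathrm{odd}}$ over $A$. For every Novikov point $\gamma$ over any ring,
\begin{equation}\label{Universal}
\MC(b_\gamma)=\big(\gamma(P_1),\gamma(P_2),\dots\big),\qquad \m_1^{b_\gamma}=\gamma(D^{\mathrm{even}})\oplus\gamma(D^{\mathrm{odd}}).
\end{equation}

\section{Monomial Charts}

Fix arbitrary elements $f_1,\dots,f_n\in A$. For a Novikov point $\gamma$ write
\[
v(\gamma):=\big(v(\gamma(f_1)),\dots,v(\gamma(f_n))\big)\in[0,\infty]^n.
\]
The goal of this section is the following.

\begin{theorem}\label{AlgThm}
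There are an integer $N\geq1$, a real number $E>0$, finitely many smooth affine schemes $Z_\alpha$ of finite type over $\Z[1/N]$, and non-empty sets $\Pi_\alpha\subset[0,\infty]^n$, with the following properties.
\begin{enumerate}
\item Each coordinate is either always finite or always infinite on $\Pi_\alpha$.
\item For every field $\Bbbk$ in which $N\neq0$, the set of all $v(\gamma)$, for $\gamma$ a Novikov point over $\Bbbk$, is $\bigcup_{Z_\alpha(\Bbbk)\neq\emptyset}\Pi_\alpha$.
\item Let $R$ be a non-zero $\Z[1/N]$-algebra with $Z_\alpha(R)\neq\emptyset$. Then every element of $\Pi_\alpha$ equals $v(\gamma)$ for some Novikov point $\gamma$ over $R$.
\item For every Novikov point $\gamma$ over a field $\Bbbk$ in which $N\neq0$, there is a Novikov point $\tilde\gamma$ over $\Bbbk$ such that $\tilde\gamma(f_j)=0$ for all $j$ with $v(\gamma(f_j))\geq E$.
\end{enumerate}
\end{theorem}

\subsection{Algebraic Preliminaries}

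\begin{defn}[Monomial Chart]\label{ChartDefn}
A monomial chart consists of a smooth $\Z$-algebra $B$ of finite type, an integer $r\geq1$, and a ring morphism $\psi:A\to B[[y_1,\dots,y_r]]$, such that:
\begin{enumerate}
\item $\psi(\mathfrak a)\subset(y_1,\dots,y_r)$;
\item $\psi(q_i)=u_iy^{a_i}$, where $u_i$ is a unit and $a_i\in\N^r$;
\item each $\psi(f_j)$ is either zero or a unit times $y^{c_j}$, where $c_j\in\N^r$.
\end{enumerate}
A Novikov point $\gamma$ over a field $\Bbbk$ lies in the chart if $\gamma=\gamma'\circ\psi$ for a ring morphism $\gamma':B[[y]]\to\Lambda_0^\Bbbk$ with $0<v(\gamma'(y_l))<\infty$ for all $l$.
\end{defn}

Fix a chart, and let $\bar u_i\in B^\times$ be the constant term of $u_i$. We associate to it
\[
\Delta:=\{\nu\in\R_{>0}^r:\langle a_i,\nu\rangle=\lambda_i\text{ for all }i\},\qquad
Z:=\Spec\, B[\eta_1^{\pm1},\dots,\eta_r^{\pm1}]\big/(\bar u_i\eta^{a_i}-1)_{1\leq i\leq m}.
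\]
An $R$-point of $Z$ is a pair $(\sigma,\eta)$, where $\sigma:B\to R$ and $\eta\in(R^\times)^r$ satisfy $\sigma(\bar u_i)\eta^{a_i}=1$.

\begin{lemma}\label{LeadingLemma}
Suppose that a Novikov point $\gamma$ over $\Bbbk$ lies in the chart, and put $\nu_l:=v(\gamma'(y_l))$. Then $\nu\in\Delta$ and $Z(\Bbbk)\neq\emptyset$. Moreover $v(\gamma(f_j))=\langle c_j,\nu\rangle$ whenever $\psi(f_j)\neq0$.
\end{lemma}

\begin{proof}
Let $\eta_l\in\Bbbk^\times$ be the leading coefficient of $\gamma'(y_l)$, and let $\sigma:B\to\Bbbk$ be the reduction of $\gamma'|_B$ modulo $\Lambda_+^\Bbbk$. The leading term of $T^{\lambda_i}=\gamma'(u_iy^{a_i})$ is $\sigma(\bar u_i)\eta^{a_i}T^{\langle a_i,\nu\rangle}$. Hence $\nu\in\Delta$ and $(\sigma,\eta)\in Z(\Bbbk)$. The last claim holds because units have valuation zero.
\end{proof}

Assume from now on that $\Delta\neq\emptyset$. A rational linear relation among $a_1,\dots,a_m$ would give one among $\lambda_1,\dots,\lambda_m$. So the matrix $(a_{il})$ has rank $m$. Choose an $m\times m$ submatrix $M$ with $\det M\neq0$. By the Jacobian criterion, applied with the derivations $\eta_l\partial/\partial\eta_l$, the scheme $Z$ is smooth over $\Z[1/\det M]$. Put
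\[
I_0:=\{l:a_{il}=0\text{ for all }i\}.
\]

\begin{lemma}\label{LiftingLemma}
Let $R$ be a ring in which $\det M$ is invertible. Let $(\sigma,\eta)\in Z(R)$, $\nu\in\Delta$ and $I\subseteq I_0$. Then there is a ring morphism $\gamma':B[[y]]\to\Lambda_0^R$ such that $\gamma'\circ\psi$ is a Novikov point, $\gamma'(y_l)=0$ for $l\in I$, and $\gamma'(y_l)$ is a unit times $T^{\nu_l}$ for $l\notin I$.
\end{lemma}

\begin{proof}
Let $\delta:=\min_l\nu_l$. We define $\gamma'$ by applying $\sigma$ to the coefficients and substituting
\[
y_l\mapsto0\quad(l\in I),\qquad y_l\mapsto\eta_lT^{\nu_l}(1+w_l)\quad(l\notin I).
\]
Here $w_l\in T^\delta\Lambda_0^R$ is an unknown if $l$ indexes a column of $M$, and $w_l=0$ otherwise. No column of $M$ is indexed by an element of $I$. Since $(\sigma,\eta)\in Z(R)$ and $\nu\in\Delta$, the conditions $\gamma'(\psi(q_i))=T^{\lambda_i}$ hold provided that
\[
G_i(w):=\frac{\gamma'(u_i)}{\sigma(\bar u_i)}\prod_l(1+w_l)^{a_{il}}-1=0,\qquad 1\leq i\leq m.
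\]
We have $G(0)\equiv0$ modulo $T^\delta$. For $w,w'\in(T^\delta\Lambda_0^R)^m$ we also have
\[
v\big(G(w)-G(w')-M(w-w')\big)\geq\delta+v(w-w').
\]
So $w\mapsto w-M^{-1}G(w)$ is a contraction of the complete space $(T^\delta\Lambda_0^R)^m$, and its fixed point solves $G(w)=0$. Finally, $\gamma'(\psi(x_j))\in\Lambda_+^R$ by item (1) of Definition \ref{ChartDefn}.
\end{proof}

\subsection{Construction of Charts}
We use two theorems from commutative algebra.

The first is that the completion of an excellent ring along an ideal is excellent \cite{KS21}. Hence $A$ is excellent, and so are its quotients and their localizations.

The second is embedded resolution of singularities. Let $V$ be an integral Noetherian quasi-excellent $\Q$-scheme and let $g$ be a non-zero function on $V$. Then there is a blow-up $Y\to V$ along a non-zero ideal such that $Y$ is regular and, in each local ring of $Y$, the function $g$ is a unit times a monomial in a regular system of parameters. This is \cite[Theorem 1.1]{Tem08}, followed by the blow-ups that make a normal crossings divisor strict \cite[2.4]{dJ96}; see also \cite{Tem18}.

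\begin{prop}\label{CoverProp}
There are an integer $N\geq1$ and finitely many monomial charts such that every Novikov point over a field in which $N\neq0$ lies in one of them.
\end{prop}

\begin{proof}
The kernel of a Novikov point $\gamma$ over a field is a prime ideal of $A$. For each closed subset $V\subseteq\Spec A$ we prove the statement for those $\gamma$ with $\ker\gamma\in V$, by Noetherian induction on $V$. We may assume that $V=\Spec\bar A$, where $\bar A=A/\mathfrak p$ and $\mathfrak p$ is prime. If $\mathfrak p$ contains a prime number, take $N$ to be that number. If $\mathfrak p$ contains some $q_i$, there are no such points $\gamma$. So assume that neither happens.

\textbf{Step 1:} \textit{Resolution.}
Let $g\in\bar A$ be the product of all the $q_i$ and of those $x_j$ and $f_j$ which are non-zero in $\bar A$. Apply embedded resolution to $g$ on $\Spec(\bar A\otimes\Q)$. The ideal that is blown up is extended from a non-zero ideal $\mathfrak b\subset\bar A$. Let $\pi:Y\to V$ be the blow-up of $\mathfrak b$. Blowing up commutes with localization, so $Y\otimes\Q$ is the resolution. Choose $0\neq h\in\mathfrak b$. Then $\pi$ is projective, and it is an isomorphism over $\{h\neq0\}$.

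The points with $\gamma(gh)=0$ have kernel in a proper closed subset of $V$, and the inductive hypothesis covers them. It remains to cover the points with $\gamma(gh)\neq0$.

\textbf{Step 2:} \textit{Charts along the fibre over the origin.}
Let $F\subset Y$ be the closed subscheme defined by $\mathfrak a\OO_Y$. It is of finite type over $A/\mathfrak a=\Z$. Let $\xi\in F$ be a point of residue characteristic zero. In the regular local ring $\OO_{Y,\xi}$ we can write $g$ as a unit times $y_1^{n_1}\cdots y_r^{n_r}$, where $y_1,\dots,y_r$ is part of a regular system of parameters and all $n_l\geq1$. We have $r\geq1$ because $q_1$ vanishes at $\xi$.

By unique factorization, each factor of $g$ is a unit times a monomial in the $y_l$. For the factors $q_i$ and $x_j$, which vanish at $\xi$, this monomial is non-constant. Choose an affine open neighborhood $U\subset Y$ of $\xi$ on which these factorizations hold and on which the higher Koszul homology of $y_1,\dots,y_r$ vanishes. Then $\mathfrak a\OO(U)\subset(y_1,\dots,y_r)$. Consequently
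\[
B:=\OO(U)/(y_1,\dots,y_r)
\]
is of finite type over $\Z$, and $S_\xi:=\Spec B$ is a locally closed subscheme of $F$. The local ring of $S_\xi$ at $\xi$ is regular and contains $\Q$, so $S_\xi$ is smooth over $\Z$ at $\xi$. After shrinking $U$, it is smooth everywhere.

Let $\widehat\OO$ be the $(y)$-adic completion of $\OO(U)$. By smoothness, the surjection $\widehat\OO\to B$ has a section which is a ring morphism. The resulting map $B[[y]]\to\widehat\OO$ is an isomorphism on associated graded rings, because $y$ is Koszul-regular. Hence it is an isomorphism. The composite $\psi:A\to\OO(U)\to\widehat\OO\cong B[[y]]$ is a monomial chart.

\textbf{Step 3:} \textit{Finitely many charts suffice.}
The locally closed sets $S_\xi$ cover $F\otimes\Q$. A Noetherian scheme is compact in the constructible topology, so finitely many of them cover it. The complement in $F$ of their union is constructible and misses $F\otimes\Q$. By Chevalley's theorem, its image in $\Spec\Z$ is a finite set of primes. Take $N$ divisible by these primes.

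Let $\gamma$ be a Novikov point over a field $\Bbbk$ in which $N\neq0$, with $\ker\gamma\in V$ and $\gamma(gh)\neq0$. Since $\gamma(h)\neq0$, the generic point of $\Spec\Lambda_0^\Bbbk$ lifts to $Y$. By the valuative criterion of properness, $\gamma$ lifts to a morphism $\Spec\Lambda_0^\Bbbk\to Y$. The closed point maps into $F$ because $\gamma(\mathfrak a)\subset\Lambda_+^\Bbbk$. Its residue characteristic does not divide $N$, so it maps into one of the chosen sets $S_\xi$.

The lift is then given by a ring morphism $\OO(U)\to\Lambda_0^\Bbbk$ which sends each $y_l$ into $\Lambda_+^\Bbbk$. The image of $y_l$ is non-zero, because $y_l$ divides $g$. By completeness of $\Lambda_0^\Bbbk$, this morphism extends to $\widehat\OO\cong B[[y]]$. Thus $\gamma$ lies in the chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AlgThm}]
Take the charts of Proposition \ref{CoverProp}. By Lemma \ref{LeadingLemma} we may discard those with $\Delta=\emptyset$. Index the others by $\alpha$, and replace $N$ by a multiple which is divisible by all the numbers $\det M_\alpha$. Let $Z_\alpha$ be the scheme $Z$ of the $\alpha$-th chart, restricted to $\Z[1/N]$. Let $\Pi_\alpha$ be the image of $\Delta_\alpha$ under the map whose $j$-th coordinate is $\langle c_j,\nu\rangle$ if $\psi(f_j)\neq0$, and is $\infty$ if $\psi(f_j)=0$.

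Item (1) is clear. Item (3) is Lemma \ref{LiftingLemma} with $I=\emptyset$. It gives one inclusion in item (2), and the other follows from Proposition \ref{CoverProp} and Lemma \ref{LeadingLemma}.

For item (4), let $\lambda:=\max_i\lambda_i$. Choose $E$ larger than $\lambda\sum_lc_{jl}$ for all of the exponents $c_j$ in all of the charts. Let $\gamma$ lie in the $\alpha$-th chart, with $\nu\in\Delta_\alpha$ as in Lemma \ref{LeadingLemma}. If $l\notin I_0$ then $\nu_l\leq\lambda$, because $\nu_l\leq\langle a_i,\nu\rangle=\lambda_i$ for some $i$. Hence, if $v(\gamma(f_j))\geq E$, then either $\psi(f_j)=0$, or $c_{jl}>0$ for some $l\in I_0$. We have $Z_\alpha(\Bbbk)\neq\emptyset$, so Lemma \ref{LiftingLemma} applies with $I=I_0$. The Novikov point that it produces vanishes on all of these $f_j$.
\end{proof}

\section{Lagrangian Floer Theory over Fields}

\begin{theorem}\label{MainThm}
Let $L$ be a closed, connected, relatively-spin Lagrangian in a closed symplectic manifold. There are an integer $N\geq1$, a real number $E>0$, smooth surjective morphisms $Z_\alpha\to\Spec\Z[1/N]$ with $Z_\alpha$ affine of finite type, and non-empty sets $\HH_\alpha$ of Floer types, for $1\leq\alpha\leq t$ with $t\geq0$, such that the following hold.
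\begin{enumerate}
\item For every field $\Bbbk$ in which $N\neq0$,
\[
\HH(L;\Bbbk)=\bigcup_{\alpha:\ Z_\alpha(\Bbbk)\neq\emptyset}\HH_\alpha.
\]
In particular, $L$ is unobstructed over $\Bbbk$ if and only if $Z_L:=\bigsqcup_\alpha Z_\alpha$ has a $\Bbbk$-point.
\item If $R$ is a $\Z[1/N]$-algebra and some $Z_\alpha$ has an $R$-point, then $L$ is unobstructed over $R$.
\item Let $\Bbbk$ be a field in which $N\neq0$. If $\MC(b)\equiv0$ modulo $T^E$ for some $b\in\bar C^{\mathrm{odd}}\otimes\Lambda_+^\Bbbk$, then $L$ is unobstructed over $\Bbbk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{AlgThm} to the list consisting of the series $P_i$ and all minors of $D^{\mathrm{even}}$ and $D^{\mathrm{odd}}$. Keep only those $\alpha$ for which $Z_\alpha$ is non-empty and all the coordinates corresponding to the $P_i$ are infinite on $\Pi_\alpha$. A smooth morphism is open, so after replacing $N$ by a multiple we may assume that each $Z_\alpha\to\Spec\Z[1/N]$ is surjective.

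By \eqref{Universal} and items (1) and (2) of Theorem \ref{AlgThm}, the vectors $v(\gamma)$ for which $b_\gamma$ is a bounding cochain over $\Bbbk$ form the union of those retained $\Pi_\alpha$ with $Z_\alpha(\Bbbk)\neq\emptyset$. By Lemma \ref{MinorsLemma}, the Floer type of $b_\gamma$ is a function of $v(\gamma)$ which does not depend on $\Bbbk$. Let $\HH_\alpha$ be the image of $\Pi_\alpha$ under this function. This proves item (1). Items (2) and (3) follow from \eqref{Universal} and items (3) and (4) of Theorem \ref{AlgThm}, respectively.
\end{proof}

\begin{remark}\label{RationalRemark}
The proof uses only that $\bar C$ is free of finite rank and that the operations are indexed by $\mathfrak G$. It also works with $\Q$ in place of $\Z$, in which case no integer needs to be inverted. Thus Theorem \ref{MainThm} holds, for fields of characteristic zero, for the canonical model on $H^*(L;\Q)$ constructed in \cite{FOOO09}. In that theory too, unobstructedness can be tested at a finite energy.
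\end{remark}

\section{Applications}

In the next two subsections, $N$ and the $Z_\alpha$ are those of Theorem \ref{MainThm}.

\subsection{Change of Characteristic}

\begin{cor}[Lefschetz Principle]\label{Lefschetz}
The following hold.
\begin{enumerate}
\item If $N\neq0$ in $\Bbbk$, then $\HH(L;\Bbbk)\subseteq\HH(L;\C)$. Equality holds if $\Bbbk$ is algebraically closed.
\item There is a number field $K$ such that $\HH(L;K)=\HH(L;\C)=\HH(L;\F_p)$ for all but finitely many of the primes $p$ which split completely in $K$. These primes have positive density.
\item The set of primes $p$ such that $L$ is unobstructed over $\F_p$ has a natural density, which is a rational number. This set is either finite or of positive density.
\end{enumerate}
\end{cor}

\begin{proof}
Each $Z_\alpha$ is of finite type and surjects onto $\Spec\Z[1/N]$. By the Nullstellensatz it has a point over every algebraically closed field in which $N\neq0$. For such a field $\HH(L;\Bbbk)=\bigcup_\alpha\HH_\alpha$, which gives item (1).

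Choose a number field $K$ over which every $Z_\alpha$ has a point. These points are defined over $\OO_K[1/N']$ for some multiple $N'$ of $N$. If $p\nmid N'$ splits completely in $K$, then $\OO_K[1/N']$ maps to $\F_p$, so every $Z_\alpha$ has an $\F_p$-point. Together with Chebotarev's theorem, this gives item (2).

The set in item (3) differs by finitely many primes from $\{p\nmid N:Z_L(\F_p)\neq\emptyset\}$. By a theorem of Ax, the latter set has a rational natural density (\cite{Ax67}; see \cite[Section 7.2]{Ser12}). It is empty if $t=0$, and it has positive density if $t\geq1$ by the previous paragraph.
\end{proof}

\begin{cor}\label{Converse}
The following are equivalent.
\begin{enumerate}
\item $L$ is unobstructed over $\F_p$ for infinitely many primes $p$.
\item $L$ is unobstructed over some field in which $N\neq0$.
\item $L$ is unobstructed over $\C$.
\item $L$ is unobstructed over $\OO_K[1/N']$ for some number field $K$ and some $N'\geq1$.
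\end{enumerate}
Moreover, if $p\nmid N$ and $L$ is unobstructed over $\F_p$, then it is unobstructed over the $p$-adic integers $\Z_p$.
\end{cor}

\begin{proof}
Condition (4) implies (3) by extension of scalars. Each of (1) and (3) implies (2), and (2) implies $t\geq1$. If $t\geq1$, the proof of Corollary \ref{Lefschetz} gives (1). It also gives a point of $Z_1$ over some $\OO_K[1/N']$ with $N\mid N'$, and hence (4) by item (2) of Theorem \ref{MainThm}. For the last claim, an $\F_p$-point of the smooth scheme $Z_\alpha$ lifts to a $\Z_p$-point by Hensel's lemma.
\end{proof}

\subsection{Lagrangian Intersection Bounds}
Let $r(L;\Bbbk)$ be the largest total rank of $HF((L,b);\Lambda_0^\Bbbk)$ over all bounding cochains $b$, and put $r(L;\Bbbk)=0$ if there are none.

\begin{cor}
Let $\phi$ be a Hamiltonian diffeomorphism of $X$ such that $L$ and $\phi(L)$ are transverse. For every field $\Bbbk$ in which $N\neq0$,
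\[
\#(L\cap\phi(L))\ \geq\ r(L;\C)\ \geq\ r(L;\Bbbk).
\]
Moreover $r(L;\F_p)=r(L;\C)$ for a set of primes of positive density.
\end{cor}

\begin{proof}
The second inequality and the last claim follow from Corollary \ref{Lefschetz}. Choose a prime $p$ with $r(L;\F_p)=r(L;\C)$. If $b$ is a bounding cochain over $\F_p$, then \cite[Proposition 6.17]{Rab26} identifies $HF((L,b);\Lambda_0^{\F_p})[T^{-1}]$ with the homology of a complex which is freely generated by $L\cap\phi(L)$. This gives the first inequality.
\end{proof}

The torsion exponents are the quantities that enter the displacement energy estimate of \cite[Theorem J]{FOOO09}. Rabah \cite[Remark 1.1]{Rab26} notes the lack of examples in which a finite field version of that estimate would be stronger. Corollary \ref{Lefschetz} shows that, for a given $L$, new torsion exponents can appear at only finitely many primes.

\subsection{Examples}
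We now show that the number field and the exceptional primes in Corollary \ref{Converse} are both needed.

\subsubsection{Counts of Maslov two disks}\label{Counts}
Consider a product $(X,L)=\prod_i(X_i,L_i)$ of monotone spin pairs of minimal Maslov number two, where the monotonicity constants may differ. Use a generic product almost complex structure. Suppose that $L$ has a perfect Morse function, so that $\bar C=H^*(L;\Z)$ and $\bar C^0=\Z\cdot\mathbf 1$.

Every non-constant stable disk has Maslov index at least two. A disk of index two is non-constant in exactly one factor. For a homology class $\beta$ of index two, let $n_\beta$ be the signed number of disks in that class through a generic point of $L$. These disks are regular and have no automorphisms, so their contributions to the algebra are the usual counts of the pearl complex.

We use the standard formulas for these counts (\cite{Cho05}, \cite[Section 3]{BC12}). Let the sums below run over the classes of index two and of a fixed area, and let $\theta\in H^1(L;\Z)$. Then
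\begin{equation}\label{LowOrder}
\begin{gathered}
\sum\m_{0,\beta}=\pm\sum n_\beta\,\mathbf 1,\qquad
\sum\m_{1,\beta}(\theta)=\pm\sum n_\beta\langle\theta,\partial\beta\rangle\,\mathbf 1,\\
\sum\m_{2,\beta}(\theta,\theta)=\frac{\epsilon}{2}\sum n_\beta\langle\theta,\partial\beta\rangle^2\,\mathbf 1\quad\text{if }\ \sum n_\beta\,\partial\beta=0.
\end{gathered}
\end{equation}
The signs, including $\epsilon=\pm1$, depend only on the orientation conventions and on $\dim L$. Changing the relative spin structure by $\zeta\in H^2(X,L;\Z/2)$ multiplies $n_\beta$ by $(-1)^{\zeta(\beta)}$ \cite[Proposition 8.1.16]{FOOO09}.

The part of the algebra of energy zero causes no obstruction on $H^1$.

\begin{lemma}\label{ClassicalLemma}
In this setting, $\sum_k\m_{k,0}(b,\dots,b)=0$ for every ring $R$ and every $b\in\bar C^1\otimes\Lambda_+^R$.
\end{lemma}

\begin{proof}
The components of this sum are power series, with integer coefficients, in the coordinates of $b$. So it suffices to show that they vanish over $\R$. The operations $\m_{k,0}$ form the Morse $A_\infty$-algebra of $L$, and over $\R$ there is an $A_\infty$-quasi-isomorphism to it from the de Rham algebra (cf.\ \cite{Abo11}). Let $\alpha_i$ be closed $1$-forms representing a basis of $H^1(L;\R)$. Then $\sum t_i\alpha_i$ solves the Maurer--Cartan equation of the de Rham algebra over $\R[[t]]$. Its image is a solution $b(t)\in\bar C^1\otimes\R[[t]]$ whose linear part is invertible. Since $t\mapsto b(t)$ is a formal change of coordinates, the power series vanish identically.
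\end{proof}

We use two kinds of factors. The first is the equator $S^1\subset S^2$. It bounds two disks of index two, with opposite boundaries, and their signs can be prescribed by the choice of $\zeta$. If both signs are $+1$, then $\MC(b)=T(\pm2+\text{terms of positive valuation})\mathbf 1$, where each disk has area one. So the equator is unobstructed in characteristic two and in no other characteristic. Exceptional primes therefore occur.

For the second kind of factor, let $Y_r$ be the monotone blow-up of $\mathbb{CP}^2$ at $r$ points, for $r=3$ or $r=5$. It contains a Lagrangian sphere $K_r$ in the class $E_1-E_2$ \cite[Section 5]{BM16}.

\begin{lemma}\label{SphereLemma}
The sum of the numbers $n_\beta$ for $K_r$ is $\pm(r-1)$. Both signs occur for suitable relative spin structures.
\end{lemma}

\begin{proof}
Let $w$ be this sum for the spin structure of $K_r$. In quantum homology we have $c_1*[K_r]=w[K_r]$ (cf.\ \cite[Section 2]{She16}). The component of the left side in $H_2$ is $\sum_E(E\cdot K_r)E$, summed over the exceptional classes $E$. Intersecting with $K_r$ gives $\sum_E(E\cdot K_r)^2=-2w$.

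The exceptional classes with $E\cdot K_r\neq0$ are $E_1$, $E_2$, and the classes $H-E_1-E_j$ and $H-E_2-E_j$ for $j\geq3$. Each has $E\cdot K_r=\pm1$. There are $2(r-1)$ of them, so $w=-(r-1)$. Taking for $\zeta$ the reduction of $\mu/2$ changes the sign of every $n_\beta$.
\end{proof}

\subsubsection{A Lagrangian which detects sums of squares}
For $d\geq1$ set
\[
X_d:=(S^2\times Y_3)^d\times Y_5,\qquad L_d:=(S^1\times K_3)^d\times K_5 .
\]
Scale the symplectic forms so that the disks of index two have area $3/2$ in the last factor and area $1$ in all the others. Choose a perfect Morse function on $L_d$. Choose the relative spin structure factor by factor so that:
\begin{enumerate}
\item each of the two disks in each factor $S^2$ has $n_\beta=1$;
\item each factor $K_3$ has $\sum n_\beta=-2$;
\item the factor $K_5$ contributes $4\epsilon\,T^{3/2}\mathbf 1$ to $\m_0$, with $\epsilon$ as in \eqref{LowOrder}.
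\end{enumerate}

\begin{theorem}\label{ExampleThm}
The Lagrangian $L_d\subset X_d$ is unobstructed over a field $\Bbbk$ if and only if $-1$ is a sum of $d$ squares in $\Bbbk$. In particular:
\begin{enumerate}
\item $L_2$ is unobstructed over $\F_p$ for every prime $p$, but it is obstructed over $\Z$, $\Q$ and $\R$;
\item $L_1$ is unobstructed over $\F_p$ if and only if $p=2$ or $p\equiv1\pmod4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta_1,\dots,\theta_d$ be the basis of $H^1(L_d;\Z)$ dual to the circles. Write an odd cochain of positive valuation as $b=\sum_ix_i\theta_i+b'$, where $b'$ has only components of degree at least three. Let $W(b)$ be the coefficient of $\mathbf 1$ in $\MC(b)$.

On inputs of degrees $d_1,\dots,d_k$, the operation $\m_{k,\beta}$ has output in degree $2-\mu(\beta)+\sum_j(d_j-1)$. So $\beta=0$ does not contribute to $W$, and the classes of index two contribute only through the $x_i$. The classes of index at least four have area at least $2$, and they contribute only if $b'\neq0$. The classes of index two and area one satisfy
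\[
\sum n_\beta=2d-2d=0,\qquad\sum n_\beta\,\partial\beta=0,\qquad
\tfrac12\sum n_\beta\Big\langle\sum_ix_i\theta_i,\partial\beta\Big\rangle^2=\sum_ix_i^2 .
\]
Hence \eqref{LowOrder} gives
\begin{equation}\label{Potential}
\epsilon\,W(b)=T\Big(\sum_ix_i^2+g_3(x)\Big)+T^{3/2}\big(4+g_1(x)\big)+T^2G(b).
\end{equation}
Here $g_j\in\Z[[x_1,\dots,x_d]]$ has no terms of degree less than $j$, and $G(b)\in\Lambda_0^\Bbbk$. If $b'=0$, then $G(b)=0$, and $\MC(b)=W(b)\mathbf 1$ by the degree formula and Lemma \ref{ClassicalLemma}.

If $\Bbbk$ has characteristic two, then $-1$ is a square and $b=0$ is a bounding cochain. Assume from now on that $2\neq0$ in $\Bbbk$.

Suppose that $-1$ is a sum of $d$ squares, and choose $c\in\Bbbk^d$ with $\sum c_i^2=-4$. Put $b'=0$ and $x_i=T^{1/4}z_i$. The equation $W(b)=0$ becomes
\[
\sum_iz_i^2+4+T^{1/4}h(z)=0,
\]
where $h$ is a power series which converges on $(\Lambda_0^\Bbbk)^d$ and has coefficients in $\Lambda_0^\Bbbk$. Some $c_i$ is non-zero, so the derivative with respect to that $z_i$ is a unit at $z=c$. By Hensel's lemma there is a solution, and it is a bounding cochain.

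Conversely, let $b$ be a bounding cochain. Put
\[
\nu:=\min\{1/4,\,v(x_1),\dots,v(x_d)\}>0.
\]
Let $c_i$ be the coefficient of $T^\nu$ in $x_i$. Let $c_0=1$ if $\nu=1/4$, and $c_0=0$ otherwise. Then $(c_0,\dots,c_d)\neq0$. The terms $Tg_3$, $T^{3/2}g_1$ and $T^2G$ in \eqref{Potential} all have valuation greater than $1+2\nu$. So the coefficient of $T^{1+2\nu}$ in $\epsilon W(b)=0$ gives
\[
(2c_0)^2+c_1^2+\dots+c_d^2=0.
\]
Dividing by a non-zero term writes $-1$ as a sum of $d$ squares.

Finally, $-1$ is a sum of two squares in every $\F_p$, and it is not a sum of squares in $\R$. A bounding cochain over $\Z$ or $\Q$ would also be one over $\R$. This proves item (1). Item (2) is Euler's criterion for $-1$ to be a square modulo $p$.
\end{proof}

\end{document}
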